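\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The L\'evy-Khinchin formula for free groups]{A direct proof of the L\'evy-Khinchin formula for free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the Haagerup--Knudby integral formula for radial, conditionally negative definite functions on free groups of finite or infinite rank. The representing measure is obtained by applying the defining inequality to two explicit families of test functions. The same method yields the formula for positive definite functions, and the linear growth bound follows from a first order recurrence.
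\end{abstract}

\maketitle

\section{Introduction}

\noindent On the group $\Z$, the theorems of Bochner and L\'evy-Khinchin can be phrased in terms of the Chebyshev polynomials $T_n$. The even positive definite functions, and the even conditionally negative definite functions vanishing at $0$, are respectively those of the form
$$
n\mapsto\int_{-1}^1 T_{|n|}(s)\ d\mu(s)
\qquad\text{and}\qquad
n\mapsto\int_{-1}^1 \frac{1-T_{|n|}(s)}{1-s}\ d\nu(s),
$$
where $\mu$ and $\nu$ are finite positive measures.

Both descriptions extend to the free group $\F_r$ ($2\leq r\leq\infty$) once even functions are replaced by \emph{radial} ones, that is, functions $\phi(x)=\dot\phi(|x|)$ of the word length. Put $q=2r-1$ and $\epsilon=1/q$, with $\epsilon=0$ when $r=\infty$. The role of $T_n$ is taken over by the polynomials $P_n\in\R[s]$ given by
\begin{align}\label{eq:rec}
P_0=1,\qquad P_1=s,\qquad (1+\epsilon)\,sP_n=P_{n+1}+\epsilon P_{n-1}\quad(n\geq1).
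\end{align}
Since $P_n$ has degree $n$ and $P_n(1)=1$, the quotient
$$
Q_n=\frac{1-P_n}{1-s}
$$
is a polynomial, of degree $n-1$ when $n\geq1$. We write
$$
\phi_s(x)=P_{|x|}(s),\qquad \psi_s(x)=Q_{|x|}(s),\qquad x\in\F_r.
$$
The $\phi_s$ are the spherical functions of \cite{Cartier}, \cite{FTP}, and for $r=\infty$ they reduce to $\phi_s(x)=s^{|x|}$. Observe that $\psi_s=(1-\phi_s)/(1-s)$ for $s\neq1$ and that $\psi_1=\lim_{s\to1}\psi_s$.

The first theorem below is classical for finite $r$ (see \cite{Arnaud}, \cite{Cartier}, \cite{CDM}) and was extended to $r=\infty$ by Haagerup and Knudby \cite{HK}. The second is the main theorem of \cite{HK}, and our purpose is to simplify its proof.

\begin{thm}\label{thm:posdef}
For $2\leq r\leq\infty$, the following conditions on a radial function $\phi:\F_r\to\C$ are equivalent.
\begin{enumerate}
\item $\phi$ is positive definite.
\item For some finite positive Borel measure $\mu$ on $[-1,1]$ one has
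$$
\phi(x)=\int_{-1}^1\phi_s(x)\ d\mu(s),\qquad x\in\F_r.
$$
\end{enumerate}
The measure $\mu$ is then unique, and its total mass is $\phi(e)$.
\end{thm}

\begin{thm}[Haagerup--Knudby]\label{thm:negdef}
For $2\leq r\leq\infty$, the following conditions on a radial function $\psi:\F_r\to\C$ with $\psi(e)=0$ are equivalent.
\begin{enumerate}
\item $\psi$ is conditionally negative definite.
\item For some finite positive Borel measure $\nu$ on $[-1,1]$ one has
$$
\psi(x)=\int_{-1}^1\psi_s(x)\ d\nu(s),\qquad x\in\F_r.
$$
\end{enumerate}
The measure $\nu$ is then unique, and its total mass is $\dot\psi(1)$.
\end{thm}

The proof in \cite{HK} has four stages. Positive definiteness of $\phi_s$ for $s\in[-1,1]$ is quoted from representation theory \cite{FTN}, or from the computation of Herz-Schur norms in \cite{HSS}. Spectral theory in $C^*(\F_r)$ then gives Theorem~\ref{thm:posdef} for finite $r$. A vague limit of measures gives it for $r=\infty$. Finally, Schoenberg's theorem allows one to represent each $e^{-t\psi}$, and $\nu$ arises from a second vague limit as $t\to0$. Vergara \cite{Vergara} later gave another proof of Theorem~\ref{thm:posdef}, combining the trace class formula of \cite{HSS} with a variant of the Hamburger moment problem.

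We also end at a moment problem, but we reach it straight from the definitions. Regard $\psi$ as the linear functional $\Psi$ on $\R[s]$ that sends $P_n$ to $\dot\psi(n)$. Conditional negative definiteness, applied to two families of test functions, says that
$$
\Psi\big((1-s)^2p^2\big)\leq0\qquad\text{and}\qquad\Psi\big((1-s^2)p^2\big)\leq0,\qquad p\in\R[s].
$$
These are exactly the conditions for $p\mapsto-\Psi((1-s)p)$ to be a positive measure on $[-1,1]$, and this measure is $\nu$. The argument uses neither Theorem~\ref{thm:posdef} nor Schoenberg's theorem, and it involves no operator algebras and no limits of measures. The positivity of $\phi_s$, which is needed for the converse, is proved by a short induction. The only analytic results we quote are the Weierstrass approximation theorem and the Riesz representation theorem.

Several ingredients have earlier sources. Multiplying by $1-s$ is a version of the classical device of turning a negative definite function into a positive definite one by a difference operator; see \cite[\S18]{BF} for abelian groups and \cite[Chapter~4]{BCR} for semigroups. The moment criterion (Lemma~\ref{lem:moment}) and its proof are standard. Our induction for $\phi_s$ is a quadratic form counterpart of the recursive construction of Gaussian wave functions by Cs\'oka, Gerencs\'er, Harangi and Vir\'ag \cite[Section~2]{CGHV}, which already gives an elementary proof of positivity. A related decomposition of the covariance matrices appears in \cite[Section~9]{BS}.

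Section~\ref{sec:spherical} collects the spherical functions into one bilinear form with polynomial values. Theorems~\ref{thm:posdef} and \ref{thm:negdef} are proved in Sections~\ref{sec:posdef} and \ref{sec:negdef}, and Section~\ref{sec:linear} recovers the linear bound of \cite{HK}.

\section{Spherical functions}\label{sec:spherical}

\noindent Let $d(x,y)=|y^{-1}x|$ be the distance in the Cayley tree of $\F_r$, and let $\R[\F_r]$ be the space of finitely supported real functions on $\F_r$. We define a symmetric bilinear form on this space, with values in $\R[s]$, by
$$
[f,g]=\sum_{x,y\in\F_r}f(x)g(y)\,P_{d(x,y)}.
$$
The $P_n$ form a basis of $\R[s]$. Hence each real radial function $\phi$ has an \emph{associated functional}, namely the linear map $\Phi:\R[s]\to\R$ with $\Phi(P_n)=\dot\phi(n)$ for all $n\geq0$. It satisfies
\begin{align}\label{eq:form}
\sum_{x,y\in\F_r}f(x)f(y)\,\phi(y^{-1}x)=\Phi([f,f]),\qquad f\in\R[\F_r].
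\end{align}
For later use we record from \eqref{eq:rec} that
\begin{align}\label{eq:P2}
1-P_2=(1+\epsilon)(1-s^2).
\end{align}

When $r$ is finite, every vertex has $q+1$ neighbours, and the \emph{Laplace operator} is the linear map on $\R[\F_r]$ given by
$$
L\delta_x=\frac1{q+1}\sum_{z:\,d(x,z)=1}\delta_z.
$$
It preserves the sum of the values of a function. In our notation the usual eigenvalue equation for spherical functions reads as follows.

\begin{lem}\label{lem:L}
If $r$ is finite, then $[Lf,g]=s[f,g]$ for all $f,g\in\R[\F_r]$. Consequently,
\begin{align}\label{eq:square}
[p(L)f,p(L)f]=p^2\,[f,f],\qquad p\in\R[s].
\end{align}
\end{lem}

\begin{proof}
We may take $f=\delta_x$ and $g=\delta_y$. If $x=y$, both sides equal $s$. If $d(x,y)=n\geq1$, then one neighbour of $x$ has distance $n-1$ to $y$ and the other $q$ have distance $n+1$. Thus $[L\delta_x,\delta_y]=(P_{n-1}+qP_{n+1})/(q+1)=sP_n$ by \eqref{eq:rec}. Iterating in each variable gives \eqref{eq:square}.
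\end{proof}

To treat infinite rank, we view $\F_\infty$ as the union of the subgroups $\F_r$ generated by the first $r$ generators. These inclusions preserve word length. We write $P_{n,r}$ for $P_n$ when the rank varies.

\begin{lem}\label{lem:limit}
Let $\phi$ be a real radial function on $\F_\infty$ with associated functional $\Phi$, and let $\Phi_r$ be the functional associated with its restriction to $\F_r$. As $r\to\infty$, we have $P_{n,r}\to P_{n,\infty}$ pointwise for each $n$, and $\Phi_r(p)\to\Phi(p)$ for each $p\in\R[s]$.
\end{lem}

\begin{proof}
Induction on $n$ using \eqref{eq:rec} shows that the coefficients of $P_n$ are continuous functions of $\epsilon\geq0$, and that so are the coefficients in the expansion $s^n=\sum_{k=0}^nc_{n,k}(\epsilon)P_k$. Since $\Phi_r(s^n)=\sum_{k=0}^nc_{n,k}(\epsilon)\dot\phi(k)$, both claims follow by letting $\epsilon\to0$.
\end{proof}

\section{Positive definite functions}\label{sec:posdef}

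\noindent A function $\phi:\F_r\to\C$ is \emph{positive definite} if $\sum_{x,y}f(x)\overline{f(y)}\phi(y^{-1}x)\geq0$ for all finitely supported $f:\F_r\to\C$. This forces $\phi(x^{-1})=\overline{\phi(x)}$, so a radial positive definite function is real. For a real radial function the kernel $\phi(y^{-1}x)$ is real and symmetric, so it is enough to test real $f$.

\begin{prop}\label{prop:positive}
Let $2\leq r\leq\infty$. For every $f\in\R[\F_r]$ the polynomial $[f,f]$ is non-negative on $[-1,1]$. Equivalently, $\phi_t$ is positive definite for every $t\in[-1,1]$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:limit} we may assume that $r$ is finite. Fix $t\in[-1,1]$ and write $[f,g]_t$ for the value of $[f,g]$ at $t$. We prove by induction on $n$ that $[f,f]_t\geq0$ when $f$ is supported in the ball $B_n=\{x:|x|\leq n\}$. For $n=0$ we have $[f,f]_t=f(e)^2$.

Let $n\geq1$. For $|x|=n-1$, let $C_x$ be the set of neighbours of $x$ of length $n$. These sets partition $B_n\setminus B_{n-1}$. The function $(L-t)\delta_x$ is a non-zero constant on $C_x$ and vanishes outside $C_x\cup B_{n-1}$. By Lemma~\ref{lem:L} it is orthogonal to every function with respect to $[\cdot,\cdot]_t$. Subtracting multiples of these functions from $f$ does not change $[f,f]_t$, so we may assume that $f$ has sum zero on each $C_x$.

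Write $f=g+\sum_xh_x$, where $g$ and $h_x$ are the restrictions of $f$ to $B_{n-1}$ and $C_x$. A point $y\in B_n\setminus C_x$ has the same distance $d(y,x)+1$ to all points of $C_x$, so $[h_x,\delta_y]_t=0$. Hence $g$ and the $h_x$ are mutually orthogonal. Distinct points of $C_x$ have distance $2$, so
$$
[h_x,h_x]_t=(1-P_2(t))\sum_yh_x(y)^2+P_2(t)\Big(\sum_yh_x(y)\Big)^2.
$$
The last term is zero and the first is non-negative by \eqref{eq:P2}. Therefore $[f,f]_t\geq[g,g]_t\geq0$.
\end{proof}

The measures in both theorems come from the following classical solution of the moment problem on an interval. It rests on a weak form of the Markov--Luk\'acs theorem (cf.\ \cite[\S1.21]{Szego}), and we give the whole argument.

\begin{lem}\label{lem:moment}
Let $\Lambda:\R[s]\to\R$ be linear, and suppose that $\Lambda((1\pm s)p^2)\geq0$ for both signs and all $p\in\R[s]$. Then $\Lambda$ is integration against a finite positive Borel measure on $[-1,1]$.
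\end{lem}

\begin{proof}
Let $M$ be the cone of finite sums of polynomials $(1\pm s)p^2$. The identities
$$
2=(1+s)+(1-s),\qquad 2(1-s^2)=(1+s)(1-s)^2+(1-s)(1+s)^2
$$
show that $M$ contains every $p^2$ and every $(1-s^2)p^2$. Hence $M$ is closed under products. A polynomial which is strictly positive on $[-1,1]$ is a product of a positive constant, factors $(s-\alpha)^2+\beta^2$ with $\alpha,\beta\in\R$, and factors $\gamma+(1\pm s)$ with $\gamma>0$. It therefore lies in $M$, where $\Lambda\geq0$.

Applying this to $c\pm p$ with $c>\max_{[-1,1]}|p|$, we get $|\Lambda(p)|\leq\Lambda(1)\max_{[-1,1]}|p|$. By the Weierstrass theorem $\Lambda$ extends to a positive functional on $C([-1,1])$, and the Riesz theorem provides the measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:posdef}]
\mbox{}

(2)$\implies$(1). Integrate the inequality of Proposition~\ref{prop:positive} against $\mu$.

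(1)$\implies$(2). Let $\Phi$ be the functional associated with $\phi$, and suppose first that $r$ is finite. For $|x|=1$ the function $f=\delta_e\pm\delta_x$ has $[f,f]=2(1\pm s)$. Testing $\phi$ on $p(L)f$ and using \eqref{eq:form} and \eqref{eq:square}, we obtain $\Phi((1\pm s)p^2)\geq0$. By Lemma~\ref{lem:limit} these inequalities also hold when $r=\infty$. Lemma~\ref{lem:moment} now gives a measure $\mu$ with $\dot\phi(n)=\Phi(P_n)=\int P_n\,d\mu$.

Since the $P_n$ span a dense subspace of $C([-1,1])$, the measure is unique, and $P_0=1$ gives its mass.
\end{proof}

\section{Conditionally negative definite functions}\label{sec:negdef}

\noindent A function $\psi:\F_r\to\C$ is \emph{conditionally negative definite} if $\psi(x^{-1})=\overline{\psi(x)}$ for all $x$, and $\sum_{x,y}f(x)\overline{f(y)}\psi(y^{-1}x)\leq0$ for all finitely supported $f:\F_r\to\C$ with sum zero. As before, a radial function with this property is real, and for real radial functions it is enough to test real $f$.

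\begin{proof}[Proof of Theorem~\ref{thm:negdef}]
\mbox{}

(2)$\implies$(1). If $f\in\R[\F_r]$ has sum zero, then Proposition~\ref{prop:positive} gives
$$
\sum_{x,y}f(x)f(y)\,\psi_s(y^{-1}x)=-\frac{[f,f](s)}{1-s}\leq0,\qquad -1\leq s<1.
$$
The left hand side is a polynomial in $s$, so it is non-positive at $s=1$ too. Now integrate against $\nu$.

(1)$\implies$(2). Let $\Psi$ be the functional associated with $\psi$, and suppose first that $r$ is finite. Choose $w\in\F_r$ with $|w|=2$ and put
$$
u=(1-L)\delta_e,\qquad v=\delta_e-\delta_w.
$$
By \eqref{eq:square} and \eqref{eq:P2},
$$
[u,u]=(1-s)^2,\qquad [v,v]=2(1-P_2)=2(1+\epsilon)(1-s^2).
$$
Both $u$ and $v$ have sum zero, and hence so do $p(L)u$ and $p(L)v$ for every polynomial $p$. Testing $\psi$ on these two functions and using \eqref{eq:form} and \eqref{eq:square}, we obtain
\begin{align}\label{eq:key}
\Psi\big((1-s)(1\pm s)p^2\big)\leq0,\qquad p\in\R[s].
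\end{align}
If $r=\infty$, then \eqref{eq:key} holds for the restrictions of $\psi$ to $\F_2,\F_3,\ldots$, and hence for $\psi$ by Lemma~\ref{lem:limit}.

In either case Lemma~\ref{lem:moment} applies to $\Lambda(p)=-\Psi((1-s)p)$. The resulting measure $\nu$ satisfies
$$
\int_{-1}^1Q_n\ d\nu=-\Psi(1-P_n)=\dot\psi(n)-\dot\psi(0)=\dot\psi(n),\qquad n\geq0,
$$
which is (2).

As $\deg Q_n=n-1$ for $n\geq1$, the $Q_n$ span a dense subspace of $C([-1,1])$. Thus $\nu$ is unique, and $Q_1=1$ gives its mass.
\end{proof}

\begin{rem}
The group entered only through the metric of its Cayley tree. The same proofs therefore apply to radial kernels on a homogeneous tree of any degree $q+1\geq2$. For $q=1$ they give the two formulas on $\Z$ with which we began.
\end{rem}

\section{Linear growth}\label{sec:linear}

\noindent The growth bound in \cite[Section~5]{HK} is derived from estimates for Chebyshev polynomials. It is quicker to pass to first differences in \eqref{eq:rec}. Gournay and Jolissaint \cite[Section~3]{GJ} use a difference recurrence of this kind to bound the growth of cocycles.

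\begin{cor}\label{cor:linear}
Let $2\leq r\leq\infty$, and put $a=\frac{1+\epsilon}{1-\epsilon}$, so that $a=\frac r{r-1}$ for finite $r$ and $a=1$ for $r=\infty$. Every radial, conditionally negative definite function $\psi$ on $\F_r$ with $\psi(e)=0$ satisfies
$$
\psi(x)\leq a\,\dot\psi(1)\,|x|,\qquad x\in\F_r.
$$
\end{cor}

\begin{proof}
Let $D_n=Q_{n+1}-Q_n=(P_n-P_{n+1})/(1-s)$. Then \eqref{eq:rec} becomes
$$
D_0=1,\qquad D_n=(1+\epsilon)P_n+\epsilon D_{n-1}\quad(n\geq1).
$$
Proposition~\ref{prop:positive}, applied to $\delta_e-\delta_x$ with $|x|=n$, shows that $P_n\leq1$ on $[-1,1]$. Since $a\geq1$ and $a=1+\epsilon+\epsilon a$, induction gives $D_n\leq a$ on $[-1,1]$. As $Q_0=0$, it follows that $Q_n\leq an$ there. Integration against the measure $\nu$ of Theorem~\ref{thm:negdef} completes the proof.
\end{proof}

\end{document}
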